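\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\allowdisplaybreaks

\begin{document}

\title[Mock theta function identities of higher order]
{Hecke--Rogers identities for mock theta functions\\ of every order prime to six}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 33D15; Secondary 11B65, 11F27, 11F37}
\keywords{Mock theta functions, Hecke--Rogers double sums, conjugate Bailey
pairs, lattice paths}

\begin{abstract}
Garvan's Hecke--Rogers identities for the fifth order mock theta functions
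$\chi_0$, $\chi_1$ and the three seventh order functions are the cases $k=3$
of one identity of order $N=3k-2p$, where $p<k$ are coprime. For $p\le2$ it
evaluates multisums of Andrews--Gordon type, and it yields $q$-hypergeometric
mock theta functions of every order $N\ge5$ prime to $6$. We determine exactly
which members of the family are mock modular. Garvan's coefficient relations
extend to every order. At a prime $\ell\nmid 6pkN$ a relation of his type exists
if and only if $3kN$ is a quadratic nonresidue modulo $\ell$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Ramanujan defined each of his mock theta functions by a $q$-hypergeometric
series. Andrews \cite{An86} converted most of those of orders $5$ and $7$ into
indefinite binary theta series of the kind studied by Hecke and Rogers, and
Zwegers \cite{Zw} derived their modular behaviour from such series.

We write $q=e^{2\pi i\tau}$ with $v=\operatorname{Im}\tau>0$, and
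$$
(z)_n=(z;q)_n=\prod_{j=0}^{n-1}(1-zq^j),\qquad \eta=q^{1/24}(q)_\infty,\qquad
\qbin{L}{m}=\frac{(q)_L}{(q)_m(q)_{L-m}}.
$$
The last symbol is zero unless $m$ is an integer with $0\le m\le L$.

Garvan \cite{Ga} found Hecke--Rogers identities of a common shape for
\begin{gather*}
\chi_0(q)=\sum_{n\ge0}\frac{q^n}{(q^{n+1})_n},\qquad
\chi_1(q)=\sum_{n\ge0}\frac{q^n}{(q^{n+1})_{n+1}},\\
\F_0(q)=\sum_{n\ge0}\frac{q^{n^2}}{(q^{n+1})_n},\quad
\F_1(q)=\sum_{n\ge1}\frac{q^{n^2}}{(q^{n})_n},\quad
\F_2(q)=\sum_{n\ge0}\frac{q^{n^2+n}}{(q^{n+1})_{n+1}}.
\end{gather*}
After multiplication by $(q)_\infty$, each of $\chi_0-2$, $\chi_1$, $\F_0$, $\F_1$,
$\F_2$ becomes a signed sum over a cone $3|c|<Na$, where $N=5$ or $7$ is the
order. He deduced relations such as $f_1(25n+1)=f_0(n)$, where
$(q)_\infty\F_j(q)=\sum f_j(n)q^n$.

Each side of these identities has known analogues of higher order. On the theta
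side there are Zagier's functions \cite{Za} (see also \cite{CDS,NR}) and the
constructions of Li and Schwagenscheidt \cite{LS} and of Jagadale \cite{Ja}.
There is also a family beginning with $\F_0$, due to Cheng, Coman, Kucharski,
Passaro and Sgroi \cite{CCKPS} and related to Park's surgery formula \cite{Pa}.
On the hypergeometric side, the rank generating function specializes to mock
theta functions of arbitrarily large level \cite{BO}, although these give the
five functions above only up to theta quotients. Lovejoy and Osburn \cite{LO}
observed that the Bailey chain usually produces only mixed mock modular forms,
and they obtained families of mock theta multisums by a change of base.
Here we extend Garvan's identities themselves, on both sides, together with
his coefficient relations.

Fix coprime integers $1\le p<k$ with $k\ge3$. We call
$$N=3k-2p$$
the \emph{order}. A \emph{label} is a triple $\lambda=(r,s,b)\in\Z^3$ such that
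$$
k\nmid s,\qquad s+b\ \text{is odd},\qquad N\nmid 6t,\quad\text{where } t=pb-kr.
$$
Let $\epsilon_s(y)=\pm1$ if $y\equiv\pm s\pmod{2k}$, and let $\epsilon_s(y)=0$
otherwise. Put $e_r(y)=(py-kr)^2/4pk$. For any integers $r,s,b$ with $k\nmid s$
define
\begin{gather*}
B_{r,s,b}(L)=\sum_{y\in\Z}\epsilon_s(y)\,q^{e_r(y)-e_r(s)}\qbin{L}{(L+y-b)/2},\\
\vartheta_{r,s}=\sum_{y\in\Z}\epsilon_s(y)\,q^{e_r(y)}.
\end{gather*}
The $B_{r,s,b}$ are the polynomials of Andrews, Baxter and Forrester
\cite{ABF,FB}, with unrestricted parameters. The series that we study are
\begin{equation}\label{eq:F}
\F^+_\lambda(q)=\sum_{n\ge0}\frac{q^nB_\lambda(2n+1)}{(q^{n+1})_{n+1}},\qquad
\F^-_\lambda(q)=\frac{(q)_\infty}{(-q)_\infty}
\sum_{n\ge0}\frac{q^n(-q)_nB_\lambda(2n+1)}{(q)_{2n+1}}.
\end{equation}

For integers $x$ and $j$ we always write $c=Nx-2t$ and $d=Nj+3t$. Put
$$
\omega_\lambda(c)=-\leg{-4}{x}\epsilon_s(x+b),\qquad
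\kappa^\pm(j)=(\mp1)^{j-1}\leg{-3}{j},
$$
and let $\omega_\lambda$ vanish at integers not congruent to $-2t$ modulo $N$.
We normalize the series \eqref{eq:F} by
$$
M^\pm_\lambda=q^{\Delta}\F^\pm_\lambda+C^\pm_\lambda,\qquad
\Delta=e_r(s)+\frac58-\frac{3t^2}{4pN},
$$
where $C_\lambda^\pm$ is the finite sum
\begin{align*}
C^\pm_\lambda={}&\frac{1\pm1}{2}\sum_{x}(\sgn c-\sgn x)\,\omega_\lambda(c)\,q^{-c^2/8kN}\\
&+\frac12\sum_{j}(\sgn d-\sgn j)\,\kappa^\pm(j)\,
\frac{\vartheta_{r-j,s}}{\eta}\,q^{-d^2/12pN}.
\end{align*}
This term generalizes the $-2$ in $\chi_0-2$.

\begin{thm}\label{thm:HR}
For every label $\lambda$,
\begin{equation}\label{eq:HR}
\eta\,M^+_\lambda=\sum_{\substack{a,c\in\Z\\ 3|c|<Na}}
\sgn(c)\leg{12}{a}\omega_\lambda(c)\,q^{\frac{a^2}{24}-\frac{c^2}{8kN}}.
\end{equation}
We have $C^\pm_\lambda=0$ if $|t|<N/3$, and also if $p\le2$, $r=p-1$ and $|t|<N/2$.
\end{thm}

For $p\le2$ the next theorem turns $\F^+_\lambda$ into a $q$-hypergeometric multisum
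with nonnegative coefficients. We write $z_+=\max(z,0)$.

\begin{thm}\label{thm:multi}
Let $p\le2$, $\nu=(k-1)/p$ and $k_0=k-\nu$. For $k_0\le s,b\le k-1$ let $\mathcal L$
consist of $|s-b|,|s-b|+2,\dots,s+b-2k_0$ and, if $p=2$, of all larger integers.
Put
$$
P_{s,b}(L)=\sum q^{n_1^2+\dots+n_{\nu-1}^2+n_{k-s}+\dots+n_{\nu-1}}
\prod_{j=1}^{\nu-1}\frac{(q^{V_j})_{n_j-n_{j+1}}}{(q)_{n_j-n_{j+1}}},
$$
summed over $n_1\ge\dots\ge n_{\nu}=0$ with $L_{\nu-1}\in\mathcal L$, where
$$
L_j=L-2(n_1+\dots+n_j),\quad
V_j=\bigl(L_j+1-(s+j+1-k)_+-(b+j+1-k)_+\bigr)_+ .
$$
Then $P_{s,b}=B_{0,s,b}$ if $p=1$. If $p=2$ then $P_{s,b}=B_{1,s,b}+B_{1,s,k-b}$,
and for each $L$ one of these two terms vanishes by parity. In both cases
\begin{equation}\label{eq:top}
B_{p-1,s,k}(L)=(1-q^L)B_{p-1,s,k-1}(L-1).
\end{equation}
\end{thm}

Polynomial identities of this kind are well known \cite{Be,FQ95}; we include a
short proof of the form that we need.

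When $k=3$, Theorem \ref{thm:HR} reduces to Garvan's five identities, in the
form of \cite[Theorems 5.3 and 5.4]{Ga}. For $p=1$ the labels $(0,2,3)$, $(0,2,1)$
and $(0,1,2)$ give $\F_0$, $q^{-1}\F_1$ and $\F_2$. For $p=2$ the labels $(1,2,3)$
and $(1,2,1)$ give $M_\lambda^+=q^{-1/120}(\chi_0-2)$ and $q^{71/120}\chi_1$.
The next case, $(p,k)=(1,4)$, has $N=10$, and it contains Ramanujan's tenth
order functions $\phi$ and $\psi$ (Remark \ref{rem:ten}). So our use of the word
``order'' agrees with the customary one.

We call a function \emph{modular of weight $w$} if it transforms like
$(\sum_{n\in\Z}q^{n^2})^{2w}$ under some principal congruence subgroup
$\Gamma(4W)$. For a cusp form $g$ of weight $3/2$ put
$$
g^*(\tau)=i\sqrt2\int_{-\bar\tau}^{i\infty}\frac{g(z)\,dz}{\sqrt{-i(z+\tau)}}.
$$
A holomorphic function $M$ is \emph{mock modular with shadow $g$} if $M+g^*$ is
modular of weight $1/2$ and grows at most exponentially at the cusps. It is a
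\emph{mock theta function} if moreover $g$ is a nonzero unary theta series.

\begin{thm}\label{thm:mock}
Let $\lambda$ be a label, and let $\alpha,\beta$ be complex numbers, not both zero.
Then $\alpha M_\lambda^++\beta M_\lambda^-$ is mock modular if and only if
\begin{enumerate}
\item[(i)] $p=1$, or
\item[(ii)] $p=2$ and $\beta=(-1)^{r-1}\alpha$, or
\item[(iii)] $(p,k)=(2,3)$.
\end{enumerate}
In cases \textup{(i)} and \textup{(ii)} the shadow is $\alpha g_\lambda$, where
$$
g_\lambda=\frac1{\sqrt{8kN}}\sum_{c}c\,\omega_\lambda(c)\,q^{c^2/8kN}\ne0 .
$$
\end{thm}

Thus $p=1$ gives mock theta functions of orders $7,10,13,16,\dots$, and $p=2$ gives
orders $5,11,17,\dots$. In the second family the companion $M^-_\lambda$ can be
omitted only in order $5$. We write out the extensions of Garvan's identities
for $\F_0$ and $\chi_1$.

\begin{cor}\label{cor:fam}
\textup{(a)} Let $k\ge3$ and $N=3k-2$. With $n=n_1+\dots+n_{k-2}$,
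\begin{align*}
&(q)_\infty\sum_{n_1\ge\dots\ge n_{k-2}\ge0}
\frac{q^{n_1^2+\dots+n_{k-2}^2}}{(q^{n+1})_n}
\prod_{j=1}^{k-3}\qbin{n_j+n_{j+1}+2(n_{j+2}+\dots+n_{k-2})}{n_j-n_{j+1}}\\
&\quad=\sum_{j\ge1}\ \sum_{-j\le km\le j-1}\sgn(2m+1)(-1)^{j+km+1}\\
&\hspace{7em}\times q^{j(3j-1)/2-m(kNm+5k-2)/2-1}(1+q^j)(1-q^{2km+1}).
\end{align*}
Up to a power of $q$, the multisum is a mock theta function.

\textup{(b)} Let $\nu\ge1$, $k=2\nu+1$, $N=6\nu-1$ and
$$
S(L)=\sum_{n_1\ge\dots\ge n_\nu=0}\ \prod_{j=1}^{\nu-1}q^{n_j^2}
\qbin{L-2(n_1+\dots+n_j)+n_j-n_{j+1}}{n_j-n_{j+1}}.
$$
Then
\begin{align*}
&(q)_\infty\sum_{n\ge0}\frac{q^nS(2n+1)}{(q^{n+1})_{n+1}}
=\sum_{j\ge1}(-1)^{j+1}q^{j(3j-1)/2}(1+q^j)\\
&\quad\times\Bigl\{\sum_{-j\le km\le j-1}\sgn(2m+1)(-1)^mq^{-m(kNm+3k-2)/2-1}\\
&\qquad-\sum_{-j\le km+\nu\le j-1}\sgn(2m+1)(-1)^{m+\nu}
q^{-m(kNm+kN-2)/2-\nu(3\nu+1)/2}\Bigr\}.
\end{align*}
Up to a power of $q$, the following series is a mock theta function:
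$$
\sum_{n\ge0}\frac{q^nS(2n+1)}{(q)_{2n+1}}
\Bigl((q)_n+\frac{(q)_\infty}{(-q^{n+1})_\infty}\Bigr).
$$
\end{cor}

For example, with $n=n_1+n_2+n_3$,
\begin{multline*}
\sum_{n_1\ge n_2\ge n_3\ge0}\frac{q^{n_1^2+n_2^2+n_3^2}}{(q^{n+1})_n}
\qbin{n_1+n_2+2n_3}{n_1-n_2}\qbin{n_2+n_3}{n_2-n_3}\\
=1+q+q^2+2q^3+q^4+3q^5+3q^6+5q^7+\cdots
\end{multline*}
is a mock theta function of order $13$, up to the factor $q^{-9/520}$.

\textit{Idea of Proof}.
We keep Garvan's conjugate Bailey pair, and replace Slater's Bailey pairs by
those attached to the polynomials $B_\lambda$. The use of these polynomials as
Bailey pairs goes back to Foda and Quano \cite{FQ97}. In Zwegers's completion
of \eqref{eq:HR}, each wall of the cone contributes nonholomorphic terms. One
wall gives $\eta g_\lambda^*$. The other gives multiples of the series
$\vartheta_{r-j,s}$, and these vanish when $p\mid r-j$. The converse statements
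follow from a uniqueness property of the completion.

Section \ref{sec:bailey} contains the conjugate Bailey pairs, and Sections
\ref{sec:HR}--\ref{sec:mock} contain the proofs of the results above. In Section
\ref{sec:rel} we show that relations of Garvan's type hold in every order, and
we determine the primes $\ell\nmid6pkN$ at which they hold. For example, let
$p=1$ and $(q)_\infty\F^+_{(0,s,b)}=\sum f_{s,b}(n)q^n$. Then for $n\ge0$
\begin{align}
f_{2,3}(121n+29)&=f_{2,3}(n)\qquad\text{in order }10,\label{eq:ex10}\\
f_{3,4}(49n+1)&=f_{4,5}(n)\qquad\text{in order }13.\label{eq:ex13}
\end{align}

\section{The Bailey Transform and Two Conjugate Bailey Pairs}\label{sec:bailey}

Suppose that
\begin{equation}\label{eq:pairs}
\beta_n=\sum_{m=0}^n\frac{\alpha_m}{(q)_{n-m}(q)_{n+m+1}},\qquad
\gamma_m=\sum_{n\ge m}\frac{\delta_n}{(q)_{n-m}(q)_{n+m+1}}.
\end{equation}
Apart from a factor $1-q$, this says that $(\alpha_n,\beta_n)$ is a Bailey pair and
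$(\gamma_n,\delta_n)$ is a conjugate Bailey pair relative to $(q,q)$. If
$\sum|\alpha_n|$ and $\sum|\delta_n|$ converge, an interchange of summation gives
the Bailey transform
\begin{equation}\label{eq:BT}
\sum_{n\ge0}\beta_n\delta_n=\sum_{m\ge0}\alpha_m\gamma_m .
\end{equation}

\begin{lem}\label{lem:conj}
For either sign, the second relation in \eqref{eq:pairs} is satisfied by
$$
\delta^\pm_n=\frac{(q)_\infty^2}{(\pm q)_\infty}\,q^n(\pm q)_n,\qquad
\gamma^\pm_m=\sum_{j\ge1}\kappa^\pm(j)\,q^{(j^2-4)/6+j(2m+1)/2}.
$$
\end{lem}

\begin{rem}
The upper sign is \cite[Theorem 2.4]{Ga}, which also follows from work of
Lovejoy \cite{Lo}. Garvan's argument works for both signs, and we follow it.
\end{rem}

\begin{proof}
Put $z=\pm q^{m+1}$, so that $z^2=q^{2m+2}$. Heine's transformation
\cite[(III.1)]{GR} gives
$$
\sum_{l\ge0}\frac{(z)_l\,q^l}{(q)_l(z^2)_l}
=\frac{(z)_\infty}{(z^2)_\infty(q)_\infty}\sum_{l\ge0}(z)_lz^l .
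$$
On putting $n=m+l$ we obtain
$$
\sum_{n\ge m}\frac{\delta^\pm_n}{(q)_{n-m}(q)_{n+m+1}}=q^m\sum_{l\ge0}(z)_lz^l .
$$
By \cite[Ex.~10, p.~29]{An-book},
\begin{align*}
\sum_{l\ge0}(wq)_l(wq)^{l+1}
&=\sum_{l\ge1}(-1)^{l-1}q^{l(3l-1)/2}w^{3l-2}(1+wq^l)\\
&=\sum_{j\ge1}\kappa^+(j)\,w^jq^{(j+1)(j+2)/6}.
\end{align*}
Take $w=\pm q^m$ and divide by $\pm q$.
\end{proof}

\section{Proof of Theorem \ref{thm:HR}}\label{sec:HR}

We first record some properties of $\vartheta_{r,s}$.

\begin{lem}\label{lem:theta}
Let $k\nmid s$. If $p\mid r$ then $\vartheta_{r,s}=0$. If $p\nmid r$ then all
coefficients of $\vartheta_{r,s}$ lie in $\{0,\pm1\}$, and $\vartheta_{r,s}$ belongs
to $\mathbb C\eta$ if and only if $(p,k)=(2,3)$.
\end{lem}

\begin{proof}
If $p\mid r$, the involution $y\mapsto 2kr/p-y$ preserves $e_r$ and changes the
sign of $\epsilon_s$.

Now let $p\nmid r$. The series is odd and $2p$-periodic in $r$, and odd and
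$2k$-periodic in $s$. So we may assume that $0<r<p$ and $0<s<k$. Put $A=|ps-kr|$
and $A'=\min(ps+kr,\,2pk-ps-kr)$. Since $p$ and $k$ are coprime, $0<A<A'<pk$. On
the support of $\epsilon_s$ the number $|py-kr|$ takes each of the values
$$A<A'<2pk-A'<2pk-A<2pk+A<\cdots$$
exactly once. Hence the coefficients lie in $\{0,\pm1\}$, and the three lowest
terms are
$$q^{e_r(s)}\bigl(1-q^{rs}-q^{(p-r)(k-s)}\bigr).$$
If the series is a multiple of $\eta$ then $\{rs,(p-r)(k-s)\}=\{1,2\}$. This forces
$p+k=5$, so $(p,k)=(2,3)$. In that case $A=1$ and $A'=5$, and the series equals
$\eta=\sum_{a>0}\leg{12}{a}q^{a^2/24}$.
\end{proof}

Since $s+b$ is odd, $\epsilon_s(x+b)$ vanishes for even $x$. Putting $y=x+b$ in the
definition of $B_\lambda$, we see that the first relation in \eqref{eq:pairs}
holds with
$$
\beta_n=\frac{B_\lambda(2n+1)}{(q)_{2n+1}},\qquad
\alpha_m=\sum_{x=\pm(2m+1)}\epsilon_s(x+b)\,q^{e_r(x+b)-e_r(s)}.
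$$
By \eqref{eq:BT} and Lemma \ref{lem:conj},
\begin{equation}\label{eq:raw}
(q)_\infty\F_\lambda^\pm=\sum_{x\ \mathrm{odd}}\epsilon_s(x+b)\,
q^{e_r(x+b)-e_r(s)}\,\gamma^\pm_{(|x|-1)/2}.
\end{equation}
Insert the series for $\gamma^\pm$, and replace $j$ by $-j$ when $x<0$. As
$\kappa^\pm$ is odd, this gives
\begin{equation}\label{eq:quad}
\eta\,q^\Delta\F_\lambda^\pm=\sum_{x,j\in\Z}\frac{\sgn x+\sgn j}{2}\,
\epsilon_s(x+b)\,\kappa^\pm(j)\,q^{Q},
\end{equation}
where
$$Q=\frac{(px+t)^2}{4pk}+\frac{xj}{2}+\frac{j^2}{6}-\frac{3t^2}{4pN}.$$
Put $a=3x+2j$. Using $N=3k-2p$ we complete the square in two ways:
\begin{equation}\label{eq:Q}
Q=\frac{a^2}{24}-\frac{c^2}{8kN}=e_{r-j}(x+b)-\frac{d^2}{12pN},
\qquad\text{and}\qquad 2d=Na-3c.
\end{equation}
For odd $x$ we have $\leg{-3}{a}=-\leg{-3}{j}$ and
$\leg{-4}{a}=(-1)^{j-1}\leg{-4}{x}$. Therefore
\begin{equation}\label{eq:char}
\epsilon_s(x+b)\,\kappa^+(j)=\leg{12}{a}\omega_\lambda(c),\qquad
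\kappa^-(j)=-\leg{-3}{a}.
\end{equation}
For fixed odd $x$, the number $a$ runs over all odd integers as $j$ runs over
$\Z$. So the complete sums along rows and columns are
\begin{align}
\sum_{j}\epsilon_s(x+b)\,\kappa^\pm(j)\,q^Q
&=(1\pm1)\,\eta\,\omega_\lambda(c)\,q^{-c^2/8kN},\label{eq:row}\\
\sum_{x}\epsilon_s(x+b)\,\kappa^\pm(j)\,q^Q
&=\kappa^\pm(j)\,\vartheta_{r-j,s}\,q^{-d^2/12pN}.\label{eq:col}
\end{align}
Replacing $\sgn x+\sgn j$ by $\sgn c+\sgn d$ in \eqref{eq:quad} changes finitely
many rows and columns. By \eqref{eq:row} and \eqref{eq:col} it adds
$\eta C^\pm_\lambda$. Hence
\begin{equation}\label{eq:H}
H^\pm_\lambda:=\eta M_\lambda^\pm=\sum_{x,j\in\Z}\frac{\sgn c+\sgn d}{2}\,
\epsilon_s(x+b)\,\kappa^\pm(j)\,q^{Q}.
\end{equation}
Neither $c$ nor $d$ vanishes, because $N\nmid6t$. By \eqref{eq:Q}, $cd>0$ if and only
if $a$ has the sign of $c$ and $3|c|<N|a|$. We now use \eqref{eq:char} and replace
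$a$ by $|a|$ to obtain \eqref{eq:HR}.

Finally, suppose that $|t|<N/2$. Then $\sgn c=\sgn x$ for odd $x$, and
$\sgn d=\sgn j$ for $|j|\ge2$. Also $\kappa^\pm(0)=0$. So only the terms with $|j|=1$
can contribute to $C_\lambda^\pm$. If $|t|<N/3$ they vanish because $\sgn d=\sgn j$.
If $p\le2$ and $r=p-1$ they vanish by Lemma \ref{lem:theta}. \qed

\section{Proof of Theorem \ref{thm:multi}}\label{sec:multi}

A \emph{path} of length $L$ is a sequence $s=h_0,h_1,\dots,h_L=b$ of integers in
$[k_0,k-1]$ with steps $\pm1$. When $p=2$ we also allow level steps at the lowest
height $k_0$. A \emph{peak} is an index $0<l<L$ with $h_{l-1}<h_l>h_{l+1}$. The
\emph{weight} of a path is the sum of its peaks. Let $W_b(L)$ be the generating
function of these paths by weight. We evaluate it in two ways.

\subsubsection*{The alternating sum}
Put $W_{k_0-1}=0$ if $p=1$ and $W_{k_0-1}=W_{k_0}$ if $p=2$. Put also
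$W_k(L)=(1-q^L)W_{k-1}(L-1)$. Removal of the last step shows that, for
$k_0\le b\le k-1$ and $L\ge0$,
\begin{equation}\label{eq:rec}
W_b(L+1)=W_{b-1}(L)+W_{b+1}(L)-(1-q^L)W_b(L-1).
\end{equation}
The final term accounts for a peak at $L$. These relations determine $W$ from the
values $W_b(0)$, which are $1$ for $b=s$ and $0$ otherwise.

Let $r=p-1$. The polynomials $B_{r,s,b}$ with $0\le b\le k$ have the same initial
values. They satisfy \eqref{eq:rec} because
$$\qbin{L+1}{m}=\qbin{L}{m}+\qbin{L}{m-1}-(1-q^L)\qbin{L-1}{m-1}.$$
Since $\qbin{L}{m}-(1-q^L)\qbin{L-1}{m}=q^{L-m}\qbin{L}{m}$, the difference of the two
sides of \eqref{eq:top} is
$$
\sum_y\epsilon_s(y)\,q^{e_r(y)-e_r(s)+(L-y+k)/2}\qbin{L}{(L+y-k)/2}.
$$
The exponent is $p(y-k)^2/4k$ plus a constant, so $y\mapsto2k-y$ changes the sign of
the summand. This proves \eqref{eq:top}, for every $s$ not divisible by $k$.

If $p=1$, the substitution $y\mapsto-y$ gives $B_{0,s,0}=0$. Hence $W_b=B_{0,s,b}$.
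If $p=2$, the substitution $y\mapsto k-y$ gives $B_{1,s,b}=B_{1,k-s,k-b}$, so
\eqref{eq:top} also yields $B_{1,s,0}(L)=(1-q^L)B_{1,s,1}(L-1)$. As $k-k_0=k_0-1$,
the sum $B_{1,s,b}+B_{1,s,k-b}$ satisfies both boundary conditions, and so it
equals $W_b$. Here $k$ is odd, and $B_{r,s,b}(L)=0$ unless $L\equiv s+b\pmod2$. Thus
one of the two terms vanishes.

\subsubsection*{The multisum}
We build paths by inserting peaks, in the manner of Bressoud \cite{Br}. For
$0\le j\le\nu-1$ let $\mathcal P_j$ be the set of paths from $s$ to $b$, of any length,
whose peaks all have height less than $k-j$. Then $\mathcal P_0$ contains every path.
The paths in $\mathcal P_{\nu-1}$ have no peaks. They descend, possibly stay at
height $k_0$, and then ascend. There is one of each length in $\mathcal L$, and
there are no others.

Let $1\le j\le\nu-1$. Take a path in $\mathcal P_{j-1}$ and delete simultaneously the
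two steps at every peak. A peak of the new path can occur only at a vertex where
a deletion was made, so the new path lies in $\mathcal P_j$.

Conversely, take a path in $\mathcal P_j$ of length $L_j$ with $n_{j+1}$ peaks. Its
preimages with $n_j$ peaks are obtained by inserting an up step followed by a down
step at positions $l_1\le\dots\le l_{n_j}$. These positions must include every
peak and must have height less than $k-j$. The new peaks are $l_m+2m-1$, so the new
weight is $n_j^2+\sum l_m$.

A vertex of height at least $k-j$ lies on the initial descent or on the final
ascent. So the permitted positions are $V_j$ consecutive integers starting at
$(s+j+1-k)_+$. This includes the case where there are none, in which $V_j=0$. After
one insertion at each old peak, the other $n_j-n_{j+1}$ positions form an arbitrary
multiset of permitted positions. Summing over the preimages therefore multiplies
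$q^{\mathrm{weight}}$ by
$$
q^{n_j^2+(n_j-n_{j+1})(s+j+1-k)_+}\,
\frac{(q^{V_j})_{n_j-n_{j+1}}}{(q)_{n_j-n_{j+1}}}.
$$
Since $\sum_j(n_j-n_{j+1})(s+j+1-k)_+=n_{k-s}+\dots+n_{\nu-1}$, we conclude that
$W_b=P_{s,b}$. \qed

\begin{rem}\label{rem:ten}
For $(p,k)=(1,4)$ and $s=2$, induction with \eqref{eq:rec} gives
$W_3(2n+1)=q^{n(n-1)/2}(-q)_n$ and $W_1(2n+1)=q^nW_3(2n+1)$. Hence
$$
\F^+_{(0,2,3)}=\sum_{n\ge0}\frac{q^{n(n+1)/2}}{(q;q^2)_{n+1}},\qquad
q\F^+_{(0,2,1)}=\sum_{n\ge0}\frac{q^{(n+1)(n+2)/2}}{(q;q^2)_{n+1}}.
$$
These are Ramanujan's tenth order functions $\phi(q)$ and $\psi(q)$.
\end{rem}

\section{Proof of Theorem \ref{thm:mock} and Corollary \ref{cor:fam}}\label{sec:mock}

Let $E(z)=2\int_0^ze^{-\pi w^2}dw$. We use the following form of Zwegers's theorem
\cite[Chapter 2, in particular Corollary 2.9]{Zw}.

\begin{thm}[Zwegers]\label{thm:Z}
Let $Q$ be a rational quadratic form of signature $(1,1)$ on $\Z^2$. Suppose that
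$Q=u_1^2-\xi_1^2=u_2^2-\xi_2^2$ with real linear forms $u_1,u_2,\xi_1,\xi_2$, that
$\xi_1$ and $\xi_2$ are independent, and that $Q>0$ at every nonzero real point where
$\xi_1\xi_2\ge0$. Then, for each periodic function $\varphi$ on $\Z^2$, the series
$$
\sum_{\Z^2}\varphi\cdot\bigl(E(2\xi_1\sqrt v)+E(2\xi_2\sqrt v)\bigr)q^Q
$$
converges absolutely and is modular of weight $1$.
\end{thm}

By \eqref{eq:Q} our $Q$ is a quadratic form in $(c,d)$, and we may take
$$\xi_1=c/\sqrt{8kN},\qquad \xi_2=d/\sqrt{12pN}.$$
If $cd\ge0$ then $3|c|\le N|a|$, so that $Q\ge pa^2/36k$. Thus the hypotheses hold.
Let $\widehat H^\pm_\lambda$ be the series \eqref{eq:H} with $\sgn c+\sgn d$ replaced by
$E(2\xi_1\sqrt v)+E(2\xi_2\sqrt v)$. It is modular of weight $1$.

We have $|E(2\xi\sqrt v)-\sgn\xi|\le e^{-4\pi\xi^2v}$. So each of the two differences
$E-\sgn$ contributes a series dominated by a positive definite theta series, and
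$H_\lambda^\pm$ is dominated in the same way. It follows that $\widehat H_\lambda^\pm$
has moderate growth, and that we may sum the two differences by \eqref{eq:row} and
\eqref{eq:col}. A change of variable in the integral gives
$$
\bigl(E(2\xi\sqrt v)-\sgn\xi\bigr)q^{-\xi^2}
=i\sqrt2\int_{-\bar\tau}^{i\infty}\frac{\xi e^{2\pi i\xi^2z}\,dz}{\sqrt{-i(z+\tau)}}.
$$
Therefore
\begin{equation}\label{eq:comp}
\widehat H^\pm_\lambda=H^\pm_\lambda+\frac{1\pm1}2\,\eta\,g_\lambda^*
+\sum_{\rho\bmod 2p}\vartheta_{r-\rho,s}\,(G^\pm_\rho)^*,
\end{equation}
where
$$
G_\rho^\pm=\frac12\sum_{j\equiv\rho\ (\mathrm{mod}\ 2p)}\kappa^\pm(j)\,\xi_2\,q^{\xi_2^2}.
$$
The unary theta series $g_\lambda$ and $G^\pm_\rho$ are cusp forms of weight $3/2$, and
the $\vartheta_{r,s}$ are modular forms of weight $1/2$. Since $N\nmid6t$,
\begin{equation}\label{eq:distinct}
\text{the maps $x\mapsto c^2$ (for odd $x$) and $j\mapsto d^2$ are injective.}
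\end{equation}
In particular $g_\lambda\neq0$.

Consider a finite sum $\sum F_lG_l^*$, where the $F_l$ are modular forms of weight
$1/2$ and the $G_l$ are cusp forms of weight $3/2$. We call the double $q$-series
$\sum F_l(q_1)G_l(q_2)$ its \emph{symbol}.

\begin{lem}\label{lem:rigid}
If $\sum F_lG_l^*$ is modular of weight $1$, then its symbol is zero.
\end{lem}

\begin{proof}
By bilinearity we may assume that the $F_l$ are linearly independent. We must show
that each $G_l$ is zero. Choose $\Gamma=\Gamma(4W)$ under which the sum and all the
$F_l$ and $G_l$ are modular.

Let $\gamma\in\Gamma$ and put $R_l=G_l^*|_{1/2}\gamma-G_l^*$. Then $\sum F_lR_l=0$. By the
usual change of variable, $R_l$ is a constant multiple of the period integral
$$\int_{-\gamma^{-1}\infty}^{i\infty}\frac{G_l(z)\,dz}{\sqrt{-i(z+\tau)}}.$$
Hence it continues holomorphically across the real line, except at
$\gamma^{-1}\infty$.

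Take $\sigma\in\Gamma$ with $\sigma\infty\ne\infty,\gamma^{-1}\infty$. We evaluate the
relation at $\sigma(\tau+4Wn)$ and cancel the common automorphy factor to get
$$\sum_lF_l(\tau)\,R_l\bigl(\sigma(\tau+4Wn)\bigr)=0 .$$
Letting $n\to\infty$ and using independence gives $R_l(\sigma\infty)=0$. These points
are dense in $\mathbb R$, so $R_l=0$. Thus each $G_l^*$ is itself modular.

We finish with the Stokes argument of Bruinier and Funke \cite{BF}. The bound
$G_l=O(v^{-3/4})$ gives $G_l^*=O(v^{-1/4})$. So the $\Gamma$-invariant differential
$G_l^*(\tau)\overline{G_l(-\bar\tau)}\,d\tau$ decays at every cusp. Its exterior
derivative is a nonzero constant times
$|G_l(-\bar\tau)|^2v^{-1/2}\,d\bar\tau\wedge d\tau$. The integral of this over a
fundamental domain vanishes, and hence $G_l=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mock}]
Put $M=\alpha M^+_\lambda+\beta M^-_\lambda$,
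$\widehat H=\alpha\widehat H^+_\lambda+\beta\widehat H^-_\lambda$ and
$$
\kappa(j)=\alpha\kappa^+(j)+\beta\kappa^-(j)=\leg{-3}{j}\bigl((-1)^{j-1}\alpha+\beta\bigr).
$$
By \eqref{eq:comp}, $\widehat H-\eta M$ has symbol
\begin{equation}\label{eq:symbol}
\alpha\,\eta(q_1)\sum_c\omega_\lambda(c)\,\xi_1q_2^{\xi_1^2}
+\frac12\sum_j\kappa(j)\,\vartheta_{r-j,s}(q_1)\,\xi_2q_2^{\xi_2^2}.
\end{equation}

In case (i) every $\vartheta_{r-j,s}$ vanishes, by Lemma \ref{lem:theta}. In case (ii)
we have $\vartheta_{r-j,s}=0$ when $j\equiv r\pmod2$, and $\kappa(j)=0$ otherwise. In both
cases $\widehat H/\eta=M+\alpha g_\lambda^*$. In case (iii) every $\vartheta_{r-j,s}$ lies
in $\mathbb C\eta$, so $\widehat H/\eta=M+g^*$ for a unary theta series $g$. This proves
sufficiency.

Conversely, suppose that $M+g^*$ is modular. Then so is $\widehat H-\eta(M+g^*)$, and by
Lemma \ref{lem:rigid} the series \eqref{eq:symbol} equals $\eta(q_1)g(q_2)$. By
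\eqref{eq:distinct}, $\kappa(j)\vartheta_{r-j,s}\in\mathbb C\eta$ for every $j$. Assume
that $(p,k)\ne(2,3)$. Then Lemma \ref{lem:theta} shows that $\kappa(j)=0$ whenever
$p\nmid r-j$. For $p=2$ this is condition (ii). For $p\ge3$ each of the sets $\{-1,1\}$
and $\{2,4\}$ contains such a $j$. This gives $\beta+\alpha=\beta-\alpha=0$, which was
excluded.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fam}]
In $\gamma^+_m$ we combine the terms with indices $3l-2$ and $3l-1$, and take $j=l+m$ as
the new index. The result is that, for every integer $n$,
\begin{multline}\label{eq:gam}
\gamma^+_{(|2n+1|-1)/2}\\
=\sgn(2n+1)\sum_{j:\ -j\le n\le j-1}(-1)^{j+n+1}q^{j(3j-1)/2-3n(n+1)/2-1}(1+q^j).
\end{multline}

(a) Take $p=1$ and $\lambda=(0,k-1,k)$, so that $t=k<N/2$. By Theorem \ref{thm:multi},
$$\F^+_\lambda=\sum_{n\ge0}\frac{q^nP_{k-1,k-1}(2n)}{(q^{n+1})_n}.$$
For a path of length $2n$ from $k-1$ to $k-1$, the sum of the valleys exceeds the sum
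of the peaks by the number $n$ of down steps. Turning the path upside down therefore
gives $q^nP_{k-1,k-1}(2n)=P_{1,1}(2n)$. So $\F^+_\lambda$ is the stated multisum.

The nonzero terms of \eqref{eq:raw} have $x=\pm(2km+1)$ with $m\in\Z$. For each $m$
their two coefficients add up to $q^{km^2+m-km}(1-q^{2km+1})$. Now apply \eqref{eq:gam}
with $n=km$.

(b) Take $p=2$ and $\lambda=(1,\nu+1,\nu)$, so that $t=-1$. For odd $L$ we have
$B_\lambda(L)=P_{\nu+1,\nu+1}(L)=S(L)$. In \eqref{eq:raw} the exponent is $x(x-1)/2k$. The
sign is $+$ for $x=2km+1$ and $-$ for $x=-k(2m+1)$, and there are no other terms.
Apply \eqref{eq:gam} with $n=km$ and with $n=km+\nu$.

In both parts $C_\lambda^\pm=0$, so the statements about mock theta functions follow
from Theorem \ref{thm:mock}.
\end{proof}

\section{Relations Between the Coefficients}\label{sec:rel}

Put $D=24kN$ and write $H^+_\lambda=\sum_{n}h_\lambda(n)q^{n/D}$, with $h_\lambda(n)=0$ when
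$n$ is not an integer. Theorem \ref{thm:HR} says that
\begin{equation}\label{eq:h}
h_\lambda(n)=\sum_{\substack{kNa^2-3c^2=n\\ 3|c|<Na}}\sgn(c)\leg{12}{a}\omega_\lambda(c).
\end{equation}
Part (a) of the next theorem extends \cite[Theorems 5.5 and 5.6]{Ga} to every order,
by Garvan's argument. Part (b) shows that the condition on the prime is necessary, in
orders $5$ and $7$ as well as in the others.

\begin{thm}\label{thm:rel}
Let $\lambda$ be a label and let $\ell\nmid6pkN$ be a prime.
\begin{enumerate}
\item[(a)] Suppose that $\leg{3kN}{\ell}=-1$. Then $h_\lambda(n)=0$ whenever the exponent
of $\ell$ in $n$ is odd, and for all integers $n$
$$h_{\ell\lambda}(\ell^2n)=\leg{-3}{\ell}h_\lambda(n).$$
\item[(b)] Suppose that $\leg{3kN}{\ell}=1$, and let $m\ge1$. Then the sequence
$(h_\lambda(\ell^mn))_{n\ge1}$ is not a finite linear combination of sequences
$(h_{\mu}(\ell^{m'}n))_{n\ge1}$, where $\mu$ runs over all labels for $(p,k)$ and $m'$
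over all integers less than $m$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) If $\ell\mid kNa^2-3c^2$ then $\ell$ divides both $a$ and $c$. By descent, the sum
\eqref{eq:h} is empty when the exponent of $\ell$ in $n$ is odd. Also the solutions for
$\ell^2n$ are exactly $\ell$ times the solutions for $n$. The triple $\ell\lambda$ is a
label, and the definition of $\omega_\lambda$ gives
$\omega_{\ell\lambda}(\ell c)=\leg{-4}{\ell}\omega_\lambda(c)$. The relation follows,
since $\leg{12}{\ell}\leg{-4}{\ell}=\leg{-3}{\ell}$.

(b) For a function $\Phi$ of period $D$ put
$$
\Phi|U_m=\ell^{-m}\sum_{l=0}^{\ell^m-1}\Phi\Bigl(\frac{\tau+Dl}{\ell^m}\Bigr)
\quad(m\ge0),\qquad \Phi|U_m=\Phi(\ell^{-m}\tau)\quad(m<0).
$$
These operators preserve modularity, and
$H_\lambda^+|U_m=\sum_{n\ge1}h_\lambda(\ell^mn)q^{n/D}$.

For rational $\rho$ and $K>0$ we have $G^*((\tau+\rho)/K)=\widetilde G^*(\tau)$, where
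$\widetilde G(z)=K^{-1/2}G((z-\rho)/K)$. So $U_m$ maps
$\widehat H^+_\lambda-H^+_\lambda$ to another sum of the kind in Lemma \ref{lem:rigid}.
On the symbol it acts by
$$
q_1^{A}q_2^{A'}\longmapsto
\begin{cases}
\ell^{-m/2}q_1^{A/\ell^m}q_2^{A'/\ell^m}&\text{if }D(A-A')/\ell^m\in\Z,\\
0&\text{otherwise.}
\end{cases}
$$

Suppose that there is a linear relation as in (b). In the corresponding combination of
the modular functions $\widehat H^+_\lambda|U_m$ and $\widehat H^+_\mu|U_{m'}$, the
holomorphic series $H^+$ cancel. By Lemma \ref{lem:rigid} the symbols satisfy the same
relation.

The symbol of $\widehat H^+_\mu-H^+_\mu$ is \eqref{eq:symbol} for the label $\mu$, with
$(\alpha,\beta)=(1,0)$. All its exponents are $\ell$-integral. So the terms with $m'<m$
produce no exponent of $q_2$ with $\ell$-adic valuation $-m$. It remains to show that
$\widehat H^+_\lambda|U_m$ does produce one.

The functions $\leg{12}{\cdot}$ and $\omega_\lambda$ have periods prime to $\ell$. By
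Hensel's lemma and the Chinese remainder theorem there are $a>0$ and $c$ with
$$
\leg{12}{a}\omega_\lambda(c)\neq0,\qquad c\equiv1,\quad kNa^2\equiv3\pmod{\ell^m}.
$$
Put $A=a^2/24$ and $A'=c^2/8kN$. Then $\ell^m\mid D(A-A')$, and $A'$ is an $\ell$-adic
unit. Consider the coefficient of $q_1^Aq_2^{A'}$ in \eqref{eq:symbol}. By
\eqref{eq:distinct} the first sum contributes $\pm\sqrt{A'}$. By \eqref{eq:distinct} and
Lemma \ref{lem:theta} the second contributes at most $\frac12\sqrt{A'}$ in absolute
value. So the coefficient is not zero, which is the required contradiction.
\end{proof}

To apply part (a) one reduces the label $\ell\lambda$. It is immediate from
\eqref{eq:HR} that $H^+_\lambda$ is unchanged by $\lambda\mapsto-\lambda$ and by adding
$(0,2k,0)$ or $(p,k,k)$ to $\lambda$. It changes sign under $s\mapsto-s$ and on adding
$(3,0,2)$. Thus each pair $(p,k)$ gives only finitely many series.

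For $p=1$ these rules give $H^+_{(0,s+k,b+N)}=-H^+_{(0,s,b)}$, and we find
\begin{align*}
H^+_{5(0,2,3)}&=-H^+_{(0,2,1)}&&(k=3),\\
H^+_{11(0,2,3)}&=-H^+_{(0,2,3)}&&(k=4),\\
H^+_{7(0,4,5)}&=H^+_{(0,3,4)}&&(k=5).
\end{align*}
The first line gives Garvan's relation $f_1(25n+1)=f_0(n)$. For $k=4$ the series
$H^+_{(0,2,3)}$ begins with $q^{29/120}$. For $k=5$ the series $H^+_{(0,4,5)}$ and
$H^+_{(0,3,4)}$ begin with $q^{38/1560}$ and $q^{302/1560}$. So the other two lines give
\eqref{eq:ex10} and \eqref{eq:ex13}.

\section{Concluding Remarks}\label{sec:conclude}

Our eleventh order functions are not those of Zagier \cite{Za}, since the shadows
differ. His shadows come from the other wall of the cone. Let $p=2$, $r=1$ and $0<s<k$.
Then $\vartheta_{1-j,s}=\leg{-4}{1-j}\vartheta_{1,s}$, and by the triple product identity
$$
\vartheta_{1,s}=q^{e_1(s)}(q^s;q^k)_\infty(q^{k-s};q^k)_\infty(q^k;q^k)_\infty .
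$$
So \eqref{eq:comp} shows that $\eta M^-_\lambda/\vartheta_{1,s}$ is a mock theta function
with shadow proportional to
$$
\sum_{d\equiv3t\ (\mathrm{mod}\ N)}\leg{12}{d}\,d\,q^{d^2/24N}.
$$
For $N=11$ this is the shadow of one of Zagier's functions; see
\cite[Proposition 4.2]{NR}. It would be interesting to identify the modular form by
which the two functions differ once their shadows are scaled to agree.

Theorems \ref{thm:HR}, \ref{thm:mock} and \ref{thm:rel} hold for all labels, whereas
Theorem \ref{thm:multi} gives multisums only for $1\le b\le k$. We do not know whether the
remaining mock theta functions in Theorem \ref{thm:mock} have equally simple multisum
forms.

\end{document}
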